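\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ue}{\text{e}}
\newcommand{\ui}{\text{i}}
\newcommand{\ud}{\text{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Rigorous bounds on multifractal dimensions for pure spin states
and local many-body Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fractal dimensions of an ergodic state approach unity as
$D_q=1-f_q/\ln N$, where $N$ is the Hilbert space dimension. Numerical
results of B\"acker, Haque, and Khaymovich suggest that for local
many-body Hamiltonians $f_q$ exceeds its random matrix value, even in the
middle of the spectrum. We prove such a deviation without assuming chaos
or Gaussian fluctuations. We first show that every pure state of $L$
spins fluctuates, in a random product basis, at least as strongly as a
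random matrix eigenvector, up to an explicit error $4/\sqrt L$. We deduce
that for every eigenstate of every local spin-1/2 Hamiltonian, and every
$q>0$, $f_q$ exceeds the random matrix value by an explicit constant in
all but a vanishing fraction of product bases. For two-body Hamiltonians
without fields this constant is optimal among states with subextensive
energy variance. For the XXZ chain we also obtain an energy-averaged
bound in the $S^z$ basis, randomized on a bounded number of sites, which
depends explicitly on the anisotropies.
\end{abstract}

\maketitle

\section{Introduction}

How an eigenstate spreads over a basis is commonly quantified by the
moments of its coefficients and the associated fractal dimensions
$D_q$~\cite{EveMir}. Random matrix eigenvectors, whose intensities follow
the Porter-Thomas law~\cite{PorTho}, are the reference for fully ergodic
behavior. Since $D_q\to1$ for all ergodic states, differences between
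them appear only in the finite-size correction $f_q=(1-D_q)\ln N$.

B\"acker, Haque, and Khaymovich~\cite{BHK} computed this correction for
the circular orthogonal (COE) and unitary (CUE) ensembles. For
mid-spectrum eigenstates of a non-integrable XXZ chain with up to 19
spins they found larger, parameter-dependent values. They proposed that
local Hamiltonians are in general only ``weakly ergodic''. Related
deviations have since been reported for interacting bosons~\cite{Pau} and
for the entanglement entropy~\cite{HMK,Kli,Rod}, and power-law banded
matrices have been studied as alternative models~\cite{Bui}.

Analytically, Kota and Sahu~\cite{KotSah} and Atas and
Bogomolny~\cite{AtaBog} obtained non-universal moments by \emph{assuming}
Porter-Thomas fluctuations around a Gaussian envelope. The closest
rigorous result known to us is due to Huang~\cite{Hua}. He showed for
spin chains that the entanglement entropy, averaged over a mid-spectrum
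window, lies below its maximum by some positive constant. Convergence to
the Porter-Thomas law has been proved for random circuits~\cite{SenHun},
but that argument relies on the randomness of the gates.

For the fractal dimensions of a given Hamiltonian it is not enough to
establish an envelope. An envelope only shows that the state is less
uniform than a flat vector, which is also true of a random vector. Weaker
fluctuations around the envelope could restore the random matrix moments.

In this paper we exclude this possibility. We show that in a random
product basis no pure state can asymptotically fluctuate less than a CUE
eigenvector. Combining this with an envelope derived from the eigenvalue
equation alone, we obtain, with probability tending to one,
\begin{equation}\label{eq:intro}
 D_q\le 1-\frac{f_q^{\text{CUE}}+\kappa_q-o(1)}{\ln N},
 \qquad \kappa_q>0,
\end{equation}
for all $q>0$ and each individual eigenstate of a local spin Hamiltonian
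in any dimension. The constant $\kappa_q$ has the form given by the
ansatz of Refs.~\cite{KotSah,AtaBog}, which thereby becomes a rigorous
bound. This proves the deviation from random matrix theory proposed in
Ref.~\cite{BHK} for generic product bases. We do not prove the other half
of weak ergodicity, namely that $f_q$ stays bounded for chaotic systems.

Section~\ref{sec:defs} relates the fractal dimensions to a single tail
function. The bound for arbitrary pure states is derived in
Sec.~\ref{sec:rmt}. Section~\ref{sec:mb} treats local Hamiltonians and
the optimality of $\kappa_q$. Section~\ref{sec:xxz} considers the XXZ
chain, including its $S^z$ basis, and Sec.~\ref{sec:summary} collects
open questions.

\section{Fractal dimensions}\label{sec:defs}

\subsection{Moments and tail function}

For a normalized state with coefficients $c_i$ let $\eta_i=N|c_i|^2$. An
overbar denotes the average over the $N$ basis states, so that
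$\overline\eta=1$. The fractal dimensions are
\begin{equation}
 D_q=1-\frac{f_q}{\ln N},\qquad
 f_q=\frac{\ln\overline{\eta^q}}{q-1}.
\end{equation}
All formulas at $q=1$ are understood as limits.

For random matrix eigenvectors $\eta$ is asymptotically distributed as a
variable $\xi$ of unit mean. It is exponential for the CUE and the square
of a standard normal variable for the COE. This gives~\cite{BHK}
\begin{equation}
 f_q^{\text{CUE}}=\frac{\ln\Gamma(q+1)}{q-1},\quad
 f_q^{\text{COE}}=\frac{\ln[2^q\Gamma(q+\frac12)/\sqrt\pi]}{q-1}.
\end{equation}

We treat all $q>0$ at once by means of the tail function
\begin{equation}\label{eq:T}
 T(t)=\overline{(\eta-t)_+}=1-\overline{\min(\eta,t)},
\end{equation}
where $s_+=\max(s,0)$. Taylor's formula around $\eta=1$ gives
\begin{equation}\label{eq:mellin}
 \frac{\overline{\eta^q}-1}{q-1}
 =q\int_0^\infty t^{q-2}\,[T(t)-(1-t)_+]\,\ud t .
\end{equation}
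The integrand is non-negative, and $f_q$ increases with the left-hand
side. Restricting the integral to a large compact subinterval of
$(0,\infty)$ shows that an asymptotic lower bound on $T(t)$ for each $t$
implies the corresponding bound on $f_q$. As $0\le T\le1$, the same is
true for bounds holding in probability.

\subsection{Gaussian envelope}\label{sec:env}

Let $y\in\mathbb R^r$ be a standard normal vector. For $0<a_\mu<1$ and
real $e_\mu$ define
\begin{equation}\label{eq:W}
 W(y)=\prod_{\mu=1}^r\frac{1}{\sqrt{1-a_\mu}}
 \exp\!\left[\frac{y_\mu^2}{2}
 -\frac{(y_\mu-\sqrt{a_\mu}e_\mu)^2}{2(1-a_\mu)}\right].
\end{equation}
Reweighting by $W$ gives the $y_\mu$ means $\sqrt{a_\mu}e_\mu$ and
variances $1-a_\mu$. We call this the tilted distribution.

The ansatz $\eta=W\xi$ with independent factors~\cite{KotSah,AtaBog} has
the tail function $T_*(t)=\E(W\xi-t)_+$. By a Gaussian integral its $f_q$
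exceeds that of $\xi$ by $\sum_\mu\kappa_q(a_\mu,e_\mu)$, where
\begin{multline}\label{eq:kappa}
 \kappa_q(a,e)=-\frac{\ln(1-a)}{2}-\frac{\ln[1+(q-1)a]}{2(q-1)}\\
 +\frac{q\,a\,e^2}{2[1+(q-1)a]} .
\end{multline}
Since $W$ has mean one and is not constant, Jensen's inequality gives
$\kappa_q(a,e)\ge\kappa_q(a,0)>0$.

To compare with this ansatz, fix $t>0$ and set $\Psi(w)=\E(w\xi-t)_+$.
For any $g>0$,
\begin{equation}\label{eq:tangent}
 \Psi(w)\ge\E[(w\xi-t)\,1_{g\xi>t}]\equiv w\beta(g)-\alpha(g),
\end{equation}
with equality at $w=g$. The functions $\alpha$ and $\beta$ are bounded
and continuous.

Now suppose that the basis states carry labels $w_i\ge0$ and
$y_i\in\mathbb R^r$. Assume that the distribution of $y_i$ tends to the
standard normal one under the weights $1/N$, and to the tilted one under
the weights $w_i/N$. Choosing $g=W(y_i)$ in Eq.~\eqref{eq:tangent} gives
\begin{equation}\label{eq:envelope}
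 \liminf\,\overline{\Psi(w)}\ge\E[W\beta(W)-\alpha(W)]=T_*(t).
\end{equation}

\section{Random matrix statistics as a bound}\label{sec:rmt}

Let $\psi$ be any normalized state of $L$ spins-1/2, so that $N=2^L$. Its
coefficients in a random product basis are the components of $U\psi$,
where $U=u_1\otimes\dots\otimes u_L$ with independent Haar-distributed
$u_x\in SU(2)$. We compare the average $\E\,T(t)$ over $U$ with the
large-$N$ CUE value $\ue^{-t}$.

\subsection{Identities from local rotations}

We label basis states by their set $A$ of down spins and write
$F_A=\sqrt N\langle A|U\psi\rangle$ and $\eta_A=|F_A|^2$. In this section
$F$ and $\eta$ without index refer to $A=\emptyset$, and $Ax$ stands for
$A\cup\{x\}$. All $\eta_A$ have the same distribution, with mean one.
Thus $\E\,T(t)=\E(\eta-t)_+$.

If all rotations except $u_x$ are fixed, the sum $\Sigma=\eta+\eta_x$ is
fixed and $\eta$ is uniform on $[0,\Sigma]$. For $G\in C^1$ with $G(0)=0$
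one has $\int_0^\Sigma(\Sigma-s)G'(s)\,\ud s=\int_0^\Sigma G(s)\,\ud s$.
Therefore
\begin{equation}\label{eq:stein}
 \E[\omega\,\eta_x\,G'(\eta)]=\E[\omega\,G(\eta)]
\end{equation}
for any weight $\omega$ which does not depend on $u_x$.

Let $k$ be a non-decreasing $C^1$ function on $[0,\infty)$, smooth near
zero, with $k(0)=0$ and $k\le1$. Define
\begin{equation}
 h(s)=\int_0^s\frac{k(s')}{s'}\,\ud s',\qquad
 K(s)=\int_0^s k(s')\,\ud s' .
\end{equation}
For $x\notin A$ the weight $\omega=\eta_A+\eta_{Ax}$ does not depend on
$u_x$. Since $\eta_{Ax}\le\omega$, Eq.~\eqref{eq:stein} gives
\begin{equation}\label{eq:diag}
 \E[k'(\eta)\,\eta_x\eta_{Ax}]\le\E[\omega\,k(\eta)]\le2 .
\end{equation}

We also need an identity for two sites. For $x\notin A$, an infinitesimal
rotation of spin $x$ acts as $F_A\to F_A+\zeta F_{Ax}$ and
$F_{Ax}\to F_{Ax}-\zeta^*F_A$. Let $\partial_x$ be the derivative with
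respect to $\zeta$ at $\zeta=0$, and $\partial_x^*$ its complex
conjugate. Then
\begin{equation}
 \partial_xF_A=F_{Ax},\qquad \partial_xF_{Ax}^*=-F_A^*,
\end{equation}
while $\partial_xF_{Ax}=\partial_xF_A^*=0$. For distinct sites
$x,z\notin A$ the product rule yields
\begin{align}
 \partial_z^*\partial_x(F_{Ax}^*F_{Az})
 &=\eta_A-\eta_{Ax}-\eta_{Az}+\eta_{Axz},\\
 \partial_x\partial_z^*h(\eta)&=k'(\eta)\,F_xF_z^* .
\end{align}
The invariance of the Haar measure allows two integrations by parts. With
$v_x=F_xF_{Ax}^*$ we obtain
\begin{equation}\label{eq:two}
 \E[(\eta_A-\eta_{Ax}-\eta_{Az}+\eta_{Axz})h(\eta)]
 =\E[k'(\eta)\,v_xv_z^*].
\end{equation}

\subsection{Correlations between intensities}

Let $g_j$ be the average of $\E[\eta_Ah(\eta)]$ over all sets with
$|A|=j$, and let $d_j=g_j-g_{j+1}$. We show that $g_j$ is almost convex
and bounded above, and hence almost decreasing. This step adapts to spin
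flips an idea of Barthe and Cordero-Erausquin~\cite{BarCor}, who proved a
correlation inequality for complex Gaussian measures from convexity along
the Ornstein-Uhlenbeck semigroup.

We average Eq.~\eqref{eq:two} over $A$ and over the ordered pairs
$x\ne z$ outside $A$. Using
$\sum_{x\ne z}v_xv_z^*=|\sum_xv_x|^2-\sum_x\eta_x\eta_{Ax}$ and
Eq.~\eqref{eq:diag} gives
\begin{equation}\label{eq:convex}
 d_j-d_{j+1}\ge-\frac{2}{L-j-1}.
\end{equation}
For $j=0$ one has $v_x=\eta_x$ and we keep the positive term. With
$\nu=L^{-1}\sum_x\eta_x$,
\begin{equation}\label{eq:convex0}
 d_0-d_1\ge\E[k'(\eta)\,\nu^2]-\frac{2}{L-1}.
\end{equation}
Equation~\eqref{eq:stein} with $G(s)=sh(s)$, and then with $G=K$, shows
that
\begin{equation}\label{eq:d0}
 d_0=\E[\nu\,k(\eta)]=\E\,K(\eta)\le1 .
\end{equation}

Next, $h$ has a convex antiderivative $\hat h$, so
$(\eta_A-\eta)h(\eta)\le\hat h(\eta_A)-\hat h(\eta)$. The right-hand side
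has mean zero, and therefore $g_j\le g_0$. For an integer
$1\le J\le L/2$, Eq.~\eqref{eq:convex} implies $d_j\le d_1+4(j-1)/L$ for
$1\le j\le J$. Hence
\begin{equation}
 0\le g_0-g_{J+1}\le1+Jd_1+\frac{2J(J-1)}{L}.
\end{equation}
For $L>16$ we choose $J=\lceil\sqrt{L/2}\,\rceil$ and get
$d_1\ge-\sqrt{8/L}$. Equations~\eqref{eq:convex0} and \eqref{eq:d0} then
give
\begin{equation}
 \E[k'(\eta)\,\nu^2]\le\E\,K(\eta)+4/\sqrt L .
\end{equation}
Finally, $\nu^2\ge2\nu-1$, and $\E[\nu k'(\eta)]=\E\,k(\eta)$ by
Eq.~\eqref{eq:stein}. This leaves an inequality for $\eta$ alone,
\begin{equation}\label{eq:closed}
 \E[K(\eta)-2k(\eta)+k'(\eta)]\ge-4/\sqrt L .
\end{equation}

\subsection{Comparison with the CUE}

For given $t>0$ choose $k'(s)=(t-s)_+\,\ue^{s-t}$. Then
\begin{equation}
 k(s)=(1+t-s)\ue^{s-t}-(1+t)\ue^{-t}\quad\text{for }s\le t,
\end{equation}
and $k(s)=1-(1+t)\ue^{-t}$ for $s\ge t$, so $k$ is admissible.
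Integrating once more, one finds for all $s\ge0$
\begin{equation}
 K-2k+k'=(s-t)_++t\ue^{-t}-(1+t)\ue^{-t}s .
\end{equation}
We insert this in Eq.~\eqref{eq:closed} and use $\E\,\eta=1$.
\emph{For every pure state of $L$ spins and every $t\ge0$,}
\begin{equation}\label{eq:result1}
 \E\,T(t)\ge\ue^{-t}-\frac{4}{\sqrt L}.
\end{equation}
For $L\le16$ or $t=0$ this holds trivially.

By Eq.~\eqref{eq:mellin}, CUE eigenvectors thus asymptotically minimize
the $f_q$ computed from the mean moments, among all pure states and for
all $q>0$. The CUE is also the appropriate reference for real states. The
amplitude of a real Gaussian vector in a random product state is a
complex Gaussian whose relative pseudo-variance has mean squared modulus
$(2/3)^L$, so its moments tend to the CUE values.

Since $\eta$ is the Husimi function of $\psi$, Eq.~\eqref{eq:result1}
also determines the \emph{largest} Wehrl entropy of pure states,
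$L\ln4\pi-(1-\gamma)+o(1)$, where $\gamma$ is Euler's constant and the
normalization is that of Ref.~\cite{Zha}. The \emph{smallest} Wehrl
entropy of a spin is attained by coherent states~\cite{LieSol}. The
special case $\E\,\eta^2\ge2-o(1)$ can also be deduced from the known
expression of this moment by subsystem purities~\cite{Zha}.

\section{Many-body systems}\label{sec:mb}

\subsection{Hamiltonian and states}\label{sec:setting}

Let the spins occupy the vertices of a graph of bounded degree. We call
$H=\sum_Ph_PP$ local if the sum runs over Pauli strings $P\ne1$ whose
supports have diameter at most $R$, the $h_P$ are real and bounded, and
$\sigma^2=\sum_Ph_P^2$ is at least a positive constant times $L$. All
these bounds, and the constants $C$ below, are independent of $L$. With
$|P|$ the number of sites on which $P$ acts, we define
\begin{equation}\label{eq:a}
 a=\frac{\sum_Ph_P^2}{\sum_P3^{|P|}h_P^2}.
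\end{equation}
This number is bounded away from zero and is at most $1/3$.

To allow for conserved quantities, we consider a fixed number $r\ge0$ of
local operators $H_1,\dots,H_r$, no two of which share a Pauli string. We
assume that their parameters $a_\mu$ converge as $L\to\infty$, which is
always true along subsequences. The only assumption on the normalized
states $\psi$ is that, for some real $e_\mu$,
\begin{equation}\label{eq:sharp}
 \|(H_\mu/\sigma_\mu-e_\mu)\psi\|\to0 .
\end{equation}
Mid-spectrum eigenstates of $H_1=H$ have $e_1=0$. Our aim is to show
$T(t)\ge T_*(t)-o(1)$ in probability over $U$, with exponential $\xi$.

Let $\cP$ be the set of all strings $P\ne1$ of diameter at most $2R$. Its
size is of order $L$. We write $\tau=N^{-1}\tr$. For $P\in\cP$ let $P_U$
be $3^{|P|}$ times the diagonal part of $P$ in the basis
$U^\dagger|i\rangle$. This is the estimator used for classical
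shadows~\cite{HKP}. It replaces each factor $\sigma^\ell$ of $P$ by
$3n^\ell\,\mathbf n\cdot\boldsymbol\sigma$, where $\mathbf n$ is the
random quantization axis of that site. Thus $P_U$ is traceless, has the
support of $P$, and depends only on the rotations there. Moreover,
\begin{equation}\label{eq:shadow}
 \E P_U=P,\qquad \E\,\tau(P_UQ_U)=3^{|P|}\delta_{PQ}.
\end{equation}

For $A=\sum_{P\in\cP}b_PP$ with real $b_P$ we put $A_U=\sum b_PP_U$ and
$|b|^2=\sum b_P^2$. Only overlapping strings contribute to $\tau(A_U^2)$
and to $\E\|(A-A_U)\phi\|^2$. Both are therefore at most $C|b|^2$ for any
fixed $\phi$ with $\|\phi\|\le1$. We split $A=A_U+(A-A_U)$, note that
$UA_UU^\dagger$ is diagonal, and apply the Cauchy-Schwarz inequality to
each part. This gives
\begin{equation}\label{eq:l1}
 \E\|UA\phi\|_1\le C\sqrt N\,|b|,
\end{equation}
where $\|\cdot\|_1$ is the sum of the moduli of the components.

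\subsection{Removal of long-range order}\label{sec:order}

We measure long-range order by
\begin{equation}
 \lambda(\psi)=\max\bigl\{\|A\psi\|^2:\ |b|^2\le1/|\cP|\bigr\}.
\end{equation}
The operators in this maximum satisfy $\|A\|\le1$ and
$\|[H_\mu,A]\|\le C$. An eigenstate need not have small $\lambda$, but we
can reduce the problem to that case.

Put $\psi_0=\psi$ and $\psi_{n+1}=(1-A_n^2)\psi_n$, where $A_n$ attains
the maximum for $\psi_n$. Then
$\|\psi_{n+1}\|^2\le\|\psi_n\|^2-\lambda(\psi_n)$. Hence there is an
$n\le L^{1/4}$ with $\lambda(\psi_n)\le L^{-1/4}$. Each step increases
the norm in Eq.~\eqref{eq:sharp} by at most $C/\sqrt L$, so $\psi_n$
still satisfies that condition. Applying Eq.~\eqref{eq:l1} to each term
of $\psi-\psi_n=\sum_{j<n}A_j(A_j\psi_j)$ gives
\begin{equation}
 \E\|U(\psi-\psi_n)\|_1\le C\sqrt N\,L^{-1/4}.
\end{equation}

Replacing $\psi$ by $\psi_n$ changes $\overline{\min(\eta,t)}$ by at most
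$2\sqrt{t/N}\,\|U(\psi-\psi_n)\|_1$, which tends to zero in probability.
Along subsequences with $\|\psi_n\|\to0$ we get $T(t)\to1$, and nothing
remains to be shown. Along subsequences with $\|\psi_n\|$ bounded away
from zero we normalize $\psi_n$. This can only increase
$\overline{\min(\eta,t)}$, so by Eq.~\eqref{eq:T} a lower bound on $T$
for the new state carries over to $\psi$. We may therefore assume
\begin{equation}\label{eq:noorder}
 \lambda\equiv\lambda(\psi)\to0 .
\end{equation}

\subsection{Envelope of an individual state}\label{sec:clt}

Let $y_{i,\mu}$ be the eigenvalue of $\sqrt{a_\mu}(H_\mu)_U/\sigma_\mu$
on the $i$-th basis state. We determine the distribution of $y_i$ under
the weights $1/N$ and $|c_i|^2$. For fixed $s\in\mathbb R^r$ let
\begin{equation}
 X=\sum_\mu s_\mu\sqrt{a_\mu}\,H_\mu/\sigma_\mu\equiv\sum_Pb_PP .
\end{equation}
Then $b_P=O(L^{-1/2})$, and $X_U$ has the eigenvalues $s\cdot y_i$.

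For the uniform weights we use the central limit theorem for product
states, cf.\ Ref.~\cite{HMH}. In a pure or mixed product state, the
centered moments of a sum of $O(L)$ local terms of norm $O(L^{-1/2})$
equal those of a Gaussian of the same variance, up to $O(L^{-1/2})$. To
see this, expand the moment and group the terms into clusters of
overlapping supports. The expectation factorizes over clusters, single
terms give zero, and clusters of $p$ terms contribute $O(L^{1-p/2})$.
Only pairs survive, and they give Wick's formula.

We apply this to $X_U$ in the state $\tau$. By Eq.~\eqref{eq:shadow},
$\E\,\tau(X_U^2)\to|s|^2$. The variance of $\tau(X_U^2)$ is $O(1/L)$,
because it is a sum of $O(L)$ terms of size $O(1/L)$ with finite-range
dependence. Thus $y_i$ is asymptotically standard normal, in probability
over $U$.

For the weights $|c_i|^2$ we derive a differential equation for
$\chi(\theta)=\langle\psi|\ue^{\ui\theta X_U}|\psi\rangle$ on
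$0\le\theta\le1$, following the method of Tikhomirov~\cite{Tik}. Let
$Z_P=b_P(P_U-P)$, and let $V_P$ be the sum of $b_QQ_U$ over all $Q$
overlapping $P$. Then $Z_P$ has mean zero and is independent of
$X_U-V_P$. As all $Q_U$ commute,
\begin{align}
 \E[Z_P\ue^{\ui\theta X_U}]
 &=\E[Z_P(1-\ue^{-\ui\theta V_P})\ue^{\ui\theta X_U}]\nonumber\\
 &=\ui\theta\,\E[Z_PV_P\ue^{\ui\theta X_U}]+O(L^{-3/2})
\end{align}
in operator norm. With $X_U=X+\sum_PZ_P$ and $B=\sum_PZ_PV_P$ this gives
\begin{equation}\label{eq:ode}
 \frac{\ud\,\E\chi}{\ud\theta}
 =\E\langle\psi|(\ui X-\theta B)\ue^{\ui\theta X_U}|\psi\rangle
 +O(L^{-1/2}).
\end{equation}

Both operators in the bracket act on $\langle\psi|$ as numbers, up to
small errors. By Eq.~\eqref{eq:sharp}, $X$ can be replaced by
$X_0=\sum_\mu s_\mu\sqrt{a_\mu}e_\mu$. The operator $B-\tau(B)$ is a
combination of strings in $\cP$ with coefficients $O(1/L)$, so
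$\|(B-\tau(B))^\dagger\psi\|\le C\sqrt\lambda$. The number $\tau(B)$ has
variance $O(1/L)$, and by Eq.~\eqref{eq:shadow} its mean is
\begin{equation}
 \sum_P(3^{|P|}-1)b_P^2\to v\equiv\sum_\mu s_\mu^2(1-a_\mu).
\end{equation}
Hence the right-hand side of Eq.~\eqref{eq:ode} equals
$(\ui X_0-\theta v)\E\chi+o(1)$, uniformly in $\theta$. It follows that
$\E\chi(1)\to\ue^{\ui X_0-v/2}$.

To control the fluctuations with $U$, write $|\chi|^2$ as the expectation
of $\exp[\ui\theta(X_U\otimes1-1\otimes X_U)]$ in $\psi\otimes\psi$. We
repeat the calculation, replacing each operator $O$ among $X$, $X_U$,
$Z_P$, $V_P$ by $O\otimes1-1\otimes O$. Then $X_0$ becomes zero and $B$
becomes $B\otimes1+1\otimes B-B'$, where
\begin{equation}
 B'=\sum_P(Z_P\otimes V_P+V_P\otimes Z_P).
\end{equation}
Since $Z_P$ and $V_P$ are traceless, $B'$ is a combination of tensor
products of two nearby strings from $\cP$, with coefficients $O(1/L)$.
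The Gram matrix $\mathcal G_{PQ}=\langle\psi|PQ|\psi\rangle$ has trace
$|\cP|$ and norm at most $2|\cP|\lambda$. Therefore
\begin{equation}
 \|B'\psi\otimes\psi\|^2\le\frac{C}{L^2}\sum_{P,Q}|\mathcal G_{PQ}|
 \le\frac{C}{L}\sqrt{\tr\mathcal G^2}\le C\sqrt\lambda .
\end{equation}
Thus $v$ becomes $2v$, and $\E|\chi(1)|^2\to\ue^{-v}$.

The variance of $\chi(1)$ therefore vanishes, and
$\chi(1)\to\ue^{\ui X_0-v/2}$ in probability for every $s$. Under the
weights $|c_i|^2$, the distribution of $y_i$ tends in probability to the
tilted distribution of Sec.~\ref{sec:env}.

\subsection{Deviation from the random matrix result}

It remains to combine the envelope with Eq.~\eqref{eq:result1}. We use a
small set $S$ of $m$ sites to obtain the fluctuations, and the other
sites to obtain the envelope.

First we choose $S$ such that $T=T(t)$ hardly depends on the rotations in
$S$. As a function of the unit vector $c$,
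$T=\sum_i(|c_i|^2-t/N)_+$ has Lipschitz constant 2. Under
$u_x\to u_x\exp(-\ui\boldsymbol\theta_x\cdot\boldsymbol\sigma_x/2)$ the
vector $c$ moves, to first order, by the distance
$\frac12\|\sum_x\boldsymbol\theta_x\cdot\boldsymbol\sigma_x\psi\|$. Hence
$\sum_x|\nabla_xT|^2\le|\cP|\lambda$ almost everywhere.

Let $S$ consist of the $m$ sites with the smallest $\E|\nabla_xT|^2$, and
let $\E_S$ be the average over their rotations. The Poincar\'e inequality
on $SU(2)^m$ gives, for fixed $m$,
\begin{equation}\label{eq:poincare}
 \E(T-\E_ST)^2\le C\sum_{x\in S}\E|\nabla_xT|^2\le Cm\lambda\to0 .
\end{equation}

Let $w_i$ be the average of $\eta$ over the $2^m$ configurations which
agree with $i$ outside $S$. It does not depend on the rotations in $S$.
On these configurations $\eta$ is $w_i$ times the intensity of a
normalized pure state of $m$ spins in a random product basis. Applying
Eq.~\eqref{eq:result1} to each such state, with $t/w_i$ in place of $t$,
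we obtain
\begin{equation}\label{eq:block}
 \E_ST\ge\overline{w\,\ue^{-t/w}}-\frac{4}{\sqrt m}
 =\overline{\Psi(w)}-\frac{4}{\sqrt m}.
\end{equation}

Deleting from $y_i$ all terms that touch $S$ changes it by
$O(m/\sqrt L)$. The resulting label depends only on the configuration
outside $S$. It thus has the same distribution under the weights $w_i/N$
as under $|c_i|^2$. By Sec.~\ref{sec:clt}, Eq.~\eqref{eq:envelope} holds
in probability. We combine it with Eqs.~\eqref{eq:poincare} and
\eqref{eq:block}, take $m$ large, and use Eq.~\eqref{eq:mellin}.

This gives our main result. \emph{For local operators and states as in
Sec.~\ref{sec:setting}, and any fixed $t,q,\epsilon>0$, the inequalities}
\begin{align}
 T(t)&\ge T_*(t)-\epsilon,\\
 f_q&\ge f_q^{\text{CUE}}+\sum_{\mu=1}^r\kappa_q(a_\mu,e_\mu)-\epsilon
 \label{eq:result2}
\end{align}
\emph{hold in a fraction of product bases that tends to one as
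$L\to\infty$.} As $f_q\ge0$, the bound also applies to the typical and
the mean fractal dimensions of Ref.~\cite{BHK}, with the averages taken
over bases.

Eigenstates of $H$ with $|E|/\sigma\to\infty$ are covered as well. For
them Eq.~\eqref{eq:l1}, applied to $\psi=H\psi/E$, gives $T(t)\to1$.
Every sequence of eigenstates has a subsequence along which $E/\sigma$
converges or $|E|/\sigma\to\infty$. Consequently Eq.~\eqref{eq:intro},
with $\kappa_q=\kappa_q(a,0)$, holds with a probability that tends to one
\emph{uniformly over all eigenstates}.

Reference~\cite{BHK} expresses the deviation by an occupied fraction of
Hilbert space, which here is $\rho=\exp(f_q^{\text{CUE}}-f_q)$. For $q=2$
our result reads
\begin{equation}
 \rho\le\sqrt{1-a^2}+o(1).
\end{equation}
Some bases must be excluded from a statement of this generality. For
example, $\sum_j\sigma_j^x$ has eigenstates with $f_q=0$ in the
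$\sigma^z$ basis.

\subsection{Optimality}\label{sec:opt}

Let $r=1$ and suppose that all strings in $H$ act on the same number $p$
of sites, so that $a=3^{-p}$. We show that the constant in
Eq.~\eqref{eq:result2} cannot be increased under the
assumption~\eqref{eq:sharp}.

Let $G=\exp[-(H/\sigma-e)^2/2\delta^2]$, and let $\phi$ be a standard
complex Gaussian vector. Put $\psi=G^{1/2}\phi/\sqrt{\tr G}$. By the
central limit theorem of Sec.~\ref{sec:clt}, $\tau(G)$ has a positive
limit and $\E\|(H/\sigma-e)\psi\|^2$ tends to a number of order
$\delta^2$. Also $\|\psi\|^2\to1$ in probability, since its variance is
at most $1/\tr G$.

Given the product basis state $|n\rangle$, the intensity of $\psi$ is
distributed exactly as $w\xi$, where $w=\langle n|G|n\rangle/\tau(G)$ is
bounded uniformly in $L$. In the state $|n\rangle$ the operator
$H/\sigma$ has mean $\sqrt a\,y$, with $y$ asymptotically standard
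normal. Its variance has average $1-a$ and concentrates by finite-range
dependence. Writing $\varphi_v$ for the centered normal density of
variance $v$, the central limit theorem gives
\begin{equation}
 w\to\frac{\varphi_{1-a+\delta^2}(e-\sqrt a\,y)}{\varphi_{1+\delta^2}(e)}
\end{equation}
in distribution. As $\delta\to0$ this converges boundedly to $W(y)$.

If $\delta\to0$ slowly enough with $L$, Eq.~\eqref{eq:sharp} holds in
probability, and the mean of $\overline{(\eta^q-\eta)}/(q-1)$ tends to
its value for $W\xi$. This quantity is bounded below, and by
Eq.~\eqref{eq:result2} it is asymptotically not smaller than that value.
It therefore converges in probability, and
\begin{equation}
 f_q\to f_q^{\text{CUE}}+\kappa_q(a,e).
\end{equation}

\section{XXZ chain}\label{sec:xxz}

The Hamiltonian studied in Ref.~\cite{BHK} is
\begin{multline}
 H=\sum_{x=1}^{L-1}\left(S_x^+S_{x+1}^-+S_x^-S_{x+1}^+
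 +\Delta_1S_x^zS_{x+1}^z\right)\\
 +\sum_{x=2}^{L-2}\left(S_x^+S_{x+2}^-+S_x^-S_{x+2}^+
 +\Delta_2S_x^zS_{x+2}^z\right),
\end{multline}
in the sector with $M$ up spins, where $|2M-L|\le1$.

\subsection{Generic product bases}

We take $H_1=H$ and $H_2=\sum_x\sigma_x^z$, so that $a_1=1/9$ and
$a_2=1/3$. For every mid-spectrum eigenstate, Eq.~\eqref{eq:result2} with
$N=2^L$ gives
\begin{equation}
 \overline{\eta^2}\ge2\,\sqrt{9/8}\,\sqrt{81/80}-o(1).
\end{equation}
By Sec.~\ref{sec:opt}, random states constrained only in their
magnetization attain $2\sqrt{9/8}$. The last factor is thus due to the
locality of $H$.

\subsection{Comparison with the COE in the $S^z$ basis}

We now use real eigenvectors in the $S^z$ basis, with $N=\binom LM$, as
in Ref.~\cite{BHK}. We modify this basis on a fixed block of $m$ sites.
For each number of up spins in the block, we rotate the corresponding
block states by a Haar-distributed orthogonal matrix. This leaves the COE
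prediction unchanged. Brackets $\langle\cdot\rangle$ denote the average
over these rotations and over all eigenstates with
$|E/\sigma-e|\le\delta$.

For $(\Delta_1,\Delta_2)\ne(0,0)$ the diagonal part $H_0$ of $H$
asymptotically carries the fraction
\begin{equation}\label{eq:az}
 a_z=\frac{\Delta_1^2+\Delta_2^2}{16+\Delta_1^2+\Delta_2^2}
\end{equation}
of $\sigma^2$. Put $y_i=H_{ii}/(\sqrt{a_z}\,\sigma)$. Give the pair
$(y_i,E_j/\sigma)$ the weight $|c_i^{(j)}|^2/N$, where $c^{(j)}$ is the
unrotated $j$-th eigenvector. Up to normalization, the mixed moments of
this distribution are $\tau(H_0^kH^l)$, where $\tau$ is now the
normalized trace in the sector.

Strings containing $\sigma^x$ or $\sigma^y$ have zero trace. The trace
$\tau_n$ of a product of $n$ distinct $\sigma^z$ obeys
\begin{equation}
 (2M-L)\tau_n=n\,\tau_{n-1}+(L-n)\tau_{n+1},
\end{equation}
as one sees by multiplying with $\sum_x\sigma^z_x$. By induction,
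$\tau_n=O(L^{-n/2})$.

In the cluster expansion, a cluster of $p$ strings whose product acts on
$n$ sites therefore contributes a factor $O(L^{1-p/2-n/2})$. A single
string has $n=2$, so only pairs of identical strings survive. Thus
$(y_i,E_j/\sigma)$ tends to a standard bivariate normal pair with
correlation $\sqrt{a_z}$, which is the form used in Ref.~\cite{KotSah}.
In particular $y_i$ is asymptotically standard normal under uniform
weights. Under the window average of the weights $|c_i^{(j)}|^2$ it tends
to the tilted distribution as $L\to\infty$ and then $\delta\to0$.

Let $w_i$ be the average of $\eta$ over the $d_i$ configurations in the
sector that agree with $i$ outside the block. After the rotation,
$\eta_i$ is distributed as $w_i\xi_{d_i}$, where $\xi_d$ is the COE
intensity in dimension $d$. The density of $\xi_d$ converges pointwise to
that of the COE variable $\xi$~\cite{BHK}, so their total variation
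distance $\varepsilon_d$ tends to zero. Since $(s-t)_+=s-\min(s,t)$,
\begin{equation}
 \E(w\xi_d-t)_+\ge\Psi(w)-t\,\varepsilon_d\quad\text{for all }w\ge0 .
\end{equation}
One has $d_i\ge m$ unless the block is fully polarized, which
asymptotically happens for a fraction $2^{1-m}$ of the configurations.
Hence $\langle T\rangle\ge\langle\overline{\Psi(w)}\rangle$ up to an
error that vanishes as $m\to\infty$.

As before, we delete from $y_i$ the terms touching the block. The
right-hand side of Eq.~\eqref{eq:tangent} is linear in $w$, so it can be
averaged over the window, and Eq.~\eqref{eq:envelope} applies. With
Eq.~\eqref{eq:mellin} we conclude that \emph{the mean moments,
$\tilde f_q=\ln\langle\overline{\eta^q}\rangle/(q-1)$, satisfy for all
$q>0$}
\begin{equation}\label{eq:result3}
 \liminf_{m\to\infty,\ \delta\to0}\ \liminf_{L\to\infty}\ \tilde f_q
 \ge f_q^{\text{COE}}+\kappa_q(a_z,e).
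\end{equation}
A block whose size is independent of $L$ therefore suffices to exclude
the COE value.

This bound depends on the couplings. The parameters
$(\Delta_1,\Delta_2)=(2,0)$ and $(0.8,0.8)$ of Ref.~\cite{BHK} give
$a_z=1/5$ and $2/27$. At $e=0$ the corresponding lower bounds on
$\langle\overline{\eta^2}\rangle$ are $15/\sqrt{24}\approx3.062$ and
$81/\sqrt{725}\approx3.008$, compared with 3 for the COE. These are
asymptotic bounds and need not describe the data at $L\le19$.

For strong anisotropy no rotation is needed. The same argument with
$w_i=\eta_i$ and $\xi\equiv1$ gives
$\langle T(t)\rangle\ge\E(W-t)_+$ in the limit, since the jumps of
$\alpha(W)$ and $\beta(W)$ lie on a set of measure zero. Equivalently,
\begin{equation}
 \bigl\langle\overline{(t-\eta)_+}\bigr\rangle\ge\E(t-W)_+ .
\end{equation}
For $e=0$ and $t\to0$, Eq.~\eqref{eq:W} gives
$\E(t-W)_+=t^{1/a_z+o(1)}$, whereas the Porter-Thomas law gives a
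multiple of $t^{3/2}$. That law is therefore excluded in the unmodified
$S^z$ basis when $a_z>2/3$, i.e.\ $\Delta_1^2+\Delta_2^2>32$.

\section{Summary and outlook}\label{sec:summary}

We have shown that in generic product bases the random matrix value of
$f_q$ is asymptotically the smallest that any pure spin state can have.
Every eigenstate of a local Hamiltonian exceeds it by at least
$\kappa_q(a,0)$, whether the system is chaotic, integrable, or localized.
The reason is that a product basis gives a noisy estimate of the energy.
A sharp energy narrows the distribution of this estimate and so creates
an envelope, while Eq.~\eqref{eq:result1} prevents weaker fluctuations
from compensating for it. For the XXZ chain the same mechanism gives the
coupling-dependent bound~\eqref{eq:result3} relative to the COE.

Several questions remain open.
(1)~The states of Sec.~\ref{sec:opt} are superpositions of eigenstates.
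It is not known whether exact eigenstates of chaotic two-body
Hamiltonians attain Eq.~\eqref{eq:result2}, and we have no upper bound on
their $f_q$.
(2)~In the $S^z$ basis we needed an energy average and, for moderate
anisotropy, a rotated block. Removing them will require information on
the specific model.
(3)~When strings of different lengths occur, as in the presence of
fields, the parameter~\eqref{eq:a} need not be optimal.
(4)~CUE eigenvectors deviate from $\E\,T(t)=\ue^{-t}$ only by $O(1/N)$.
It would be interesting to know how far the error $4/\sqrt L$ can be
reduced, and whether the bounds extend to $q\sim\ln N$, where
Ref.~\cite{BHK} found strong finite-statistics effects.

\end{document}
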